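\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gi}{\gamma_{-1}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Littlewood-Paley functions for the inverse Gaussian measure]{A short proof of the Littlewood-Paley-Stein estimates in the inverse Gaussian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B20, 46B20}
\keywords{Littlewood-Paley functions, inverse Gaussian measure, weak type $(1,1)$, uniform convexity and smoothness.}

\begin{abstract}
We give a short proof of the theorem of Almeida, Betancor, Fari\~na and Rodr\'iguez-Mesa on the strong and weak type of the Littlewood-Paley functions of $\mathcal A=-\frac12\Delta-x\cdot\nabla$. For $1<p<\infty$ no splitting into local and global parts is needed. For $p=1$ one potential controls all the global parts, and its weak type is obtained by integrating by parts. We also recover their characterizations of uniformly convex and uniformly smooth Banach spaces.
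\end{abstract}

\maketitle

\section{Introduction}

Consider a symmetric diffusion semigroup $S=\{S_t\}_{t>0}$ on a $\sigma$-finite measure space $(\Omega,\mu)$. This means a strongly continuous semigroup of selfadjoint, positivity preserving operators on $L^2(\Omega,\mu)$ which contract every $L^p(\Omega,\mu)$ and fix the constants. Given a Banach space $X$, $\beta>0$ and $1\le q<\infty$, the Littlewood-Paley function of $f\in L^p_X(\Omega,\mu)$ is
$$
g^{q,X}_{\beta,0,S}(f)(x)=\big\|t^\beta\partial_t^\beta S_tf(x)\big\|_{L^q_X(dt/t)} .
$$
The norm is taken over $t\in(0,\infty)$, and $X$ is omitted when $X=\mathbb C$. If $m-1<\beta<m$ with $m\in\N$, then $\partial_t^\beta$ stands for the Weyl derivative
$$
\partial_t^\beta\phi(t)=\frac1{\Gamma(m-\beta)}\int_t^\infty\phi^{(m)}(s)(s-t)^{m-\beta-1}\,ds .
$$
The basic inequality of the subject is due to Stein (\cite[Chapter IV]{St}):
\begin{equation}\label{stein}
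\|g^2_{1,0,S}(f)\|_{L^p(\Omega,\mu)}\le C\|f\|_{L^p(\Omega,\mu)},\qquad 1<p<\infty .
\end{equation}

Its vector valued versions depend on the geometry of $X$. A norm is $q$-uniformly convex when its modulus of convexity is at least $c\varepsilon^q$, and $q$-uniformly smooth when its modulus of smoothness is at most $Ct^q$. For $1<q\le2$, $X$ has an equivalent $q$-uniformly smooth norm exactly when $X^*$ has an equivalent $q'$-uniformly convex one (\cite[\S1.e]{LT}). The next two results grew out of \cite{Xu1} and \cite{MTX}. We state them in terms of renormings, as Pisier's theorem (\cite{Pi}) permits. By $W$ we denote the Euclidean heat semigroup $W_t=e^{t\Delta/2}$, and by $\mathcal P$ its Poisson semigroup.

\medskip
\noindent{\bf Theorem A} (\cite[Theorem 2]{Xu2}). If $2\le q<\infty$ and $X$ has an equivalent $q$-uniformly convex norm, then $g^{q,X}_{1,0,S}:L^p_X(\Omega,\mu)\to L^p(\Omega,\mu)$ is bounded for every symmetric diffusion semigroup $S$ and every $1<p<\infty$.

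\medskip
\noindent{\bf Theorem B} (\cite[Theorem 1.5]{BFGM} and \cite[Theorem C]{TZ}). Let $2\le q<\infty$ and $\beta>0$. Either of the following conditions implies that $X$ has an equivalent $q$-uniformly convex norm.
\begin{enumerate}
\item[(a)] For some $1<p<\infty$, $g^{q,X}_{\beta,0,W}:L^p_X(\R^n,dx)\to L^p(\R^n,dx)$ is bounded.
\item[(b)] For some $1\le p<\infty$, $g^{q,X}_{\beta,0,\mathcal P}(f)<\infty$ a.e. for all $f\in L^p_X(\R^n,dx)$.
\end{enumerate}

\medskip
We turn to the inverse Gaussian measure $d\gi=\pi^{n/2}e^{|x|^2}dx$ on $\R^n$ and the operator $\mathcal A=-\frac12\Delta-x\cdot\nabla$. The operators $T_t=e^{-t\mathcal A}$ form a symmetric diffusion semigroup on $(\R^n,\gi)$, given by
\begin{equation}\label{mehler}
T_tf(x)=\int_{\R^n}T_t(x,y)f(y)\,dy=W_{(e^{2t}-1)/2}f(e^tx),\qquad
T_t(x,y)=\frac{e^{-nt}\,e^{-\frac{|x-e^{-t}y|^2}{1-e^{-2t}}}}{\pi^{n/2}(1-e^{-2t})^{n/2}} .
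\end{equation}
If $H_\ell$, $\ell\in\N^n$, are the Hermite polynomials and $\widetilde H_\ell=e^{-|x|^2}H_\ell$, then $T_t\widetilde H_\ell=e^{-(n+|\ell|)t}\widetilde H_\ell$. The Poisson semigroup is $P_t=\pi^{-1/2}\int_0^\infty e^{-z}z^{-1/2}T_{t^2/(4z)}\,dz$. For $k\in\N^n$ we put
\begin{align*}
g^{q,X}_{\beta,k,T}(f)(x)&=\big\|t^{\beta+|k|/2}\partial_t^\beta\partial_x^kT_tf(x)\big\|_{L^q_X(dt/t)},\\
g^{q,X}_{\beta,k,P}(f)(x)&=\big\|t^{\beta+|k|}\partial_t^\beta\partial_x^kP_tf(x)\big\|_{L^q_X(dt/t)} .
\end{align*}
Unless another measure is named, weak type $(1,1)$ means boundedness from $L^1_X(\R^n,\gi)$ into $L^{1,\infty}(\R^n,\gi)$.

Salogni (\cite{Sa}) introduced this setting and proved the weak type $(1,1)$ of the maximal operator; see \cite{BCCS} for a nonsymmetric version. Bruno and Sj\"ogren (\cite{BrSj}) showed that a Riesz transform of $\mathcal A$ has weak type $(1,1)$ precisely when its order is at most two. The Littlewood-Paley functions were studied by Almeida, Betancor, Fari\~na and Rodr\'iguez-Mesa (\cite{ABFR}). The purpose of this paper is to give a simple proof of their main theorem, which we state in a slightly stronger form.

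\begin{thm}\label{T1}
Fix $\beta>0$, $2\le q<\infty$ and $k\in\N^n$.
\begin{enumerate}
\item[(i)] The operator $g^q_{\beta,k,T}$ is bounded on $L^p(\R^n,\gi)$ for $1<p<\infty$. It has weak type $(1,1)$ if $k=0$ and $\beta\le1$.
\item[(ii)] The operator $g^q_{\beta,k,P}$ is bounded on $L^p(\R^n,\gi)$ for $1<p<\infty$. It has weak type $(1,1)$ if and only if $|k|\le2$.
\end{enumerate}
\end{thm}

In \cite[Theorem 1.1]{ABFR} the necessity of $|k|\le2$ is asserted only for $\beta\ge1$. There $g^q_{\beta,k,T}$ is defined with the factor $t^{\beta+|k|}$ and estimated with $t^{\beta+|k|/2}$. Our proof of the $L^p$ bound covers $t^{\beta+a}$ for every $a\ge|k|/2$, hence both conventions.

The same tools yield the characterizations in \cite[Theorems 1.2, 1.3 and Corollary 1.4]{ABFR}. We do not consider the results of that paper on K\"othe function spaces.

\begin{thm}\label{T2}
For a Banach space $X$, $2\le q<\infty$, $1<p<\infty$ and $\beta>0$, these conditions are equivalent.
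\begin{enumerate}
\item[(i)] $X$ has an equivalent $q$-uniformly convex norm.
\item[(ii)] $g^{q,X}_{\beta,0,T}:L^p_X(\R^n,\gi)\to L^p(\R^n,\gi)$ is bounded.
\item[(iii)] $g^{q,X}_{\beta,0,P}:L^p_X(\R^n,\gi)\to L^p(\R^n,\gi)$ is bounded.
\item[(iv)] $g^{q,X}_{\beta,0,P}$ has weak type $(1,1)$.
\end{enumerate}
\end{thm}

From now on $\|\cdot\|_p$ is the norm of $L^p(\R^n,\gi)$ or of $L^p_X(\R^n,\gi)$.

\begin{thm}\label{T3}
For a Banach space $X$, $1\le q\le2$, $1<p<\infty$ and $\beta>0$, these conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ has an equivalent $q$-uniformly smooth norm.
\item[(ii)] $\|f\|_p\le C\|g^{q,X}_{\beta,0,T}(f)\|_p$ for all $f\in L^p_X(\R^n,\gi)$.
\item[(iii)] $\|f\|_p\le C\|g^{q,X}_{\beta,0,P}(f)\|_p$ for all $f\in L^p_X(\R^n,\gi)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C4}
Let $1<p<\infty$, $\beta>0$ and $S\in\{T,P\}$. A Banach space $X$ is isomorphic to a Hilbert space if and only if $\|g^{2,X}_{\beta,0,S}(f)\|_p\sim\|f\|_p$ on $L^p_X(\R^n,\gi)$.
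\end{cor}

The proof of Theorem \ref{T1} in \cite{ABFR} starts from an explicit combinatorial formula for $\partial_t^mT_t(x,y)$. It splits every operator into a local and a global part, as in \cite{Mu}, and estimates the time integrals in the global part region by region. For $p=1$ it then applies four separate weak type lemmas (\cite[Lemma 3.3.4]{Sa} and \cite[Lemmas 4.2--4.4]{BrSj}, the last of which rests on \cite[Proposition 8]{LS}), together with \cite[Proposition 5.1]{BrSj}.

We use none of these results, and no result of \cite{ABFR}. Two observations replace them. First, for $1<p<\infty$, conjugation by $e^{|x|^2/p}$ gives every derivative of $T_t(x,y)$ a Euclidean Gaussian bound on the whole of $\R^n\times\R^n$. Second, for $p=1$ the time integrals need not be evaluated at all. They are controlled by one potential, which solves an elliptic equation, and testing that equation with a truncation gives the weak type. Thus Theorem \ref{T1} depends only on three classical results: inequality \eqref{stein}, the Fefferman-Stein maximal inequality, and the Calder\'on-Zygmund theorem. Theorems A and B are used only in Section 3, for the same purpose as in \cite{ABFR}.

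Several of the devices are borrowed. Testing with truncations to get weak type bounds goes back to Stampacchia (\cite{Sta}; see also \cite{BBG}), and our weighted energy identity is of the kind used by Agmon (\cite{Ag}). Lowering the order of a $g$-function by the semigroup law and a vector valued inequality is standard (compare \cite{Xu3}). The treatment of the local part is the usual one (\cite{HTV}, \cite{Sa}). The two subordination inequalities \eqref{sub1} and \eqref{sub2}, which we reprove, appear in \cite{ABFR}, where the weight $e^{|x|^2/p}$ is also used, for a Schur test in the global region.

Energy arguments have lately settled related endpoint questions. The obstacle method of \cite{OSS} is applied to inverse Gaussian Riesz transforms in \cite[Corollary 6.2]{BSD}. A convex entropy gives the weak type of the first order Poisson $g$-function on complete manifolds in \cite{LLL}. As far as we know, these methods have not been carried out for the heat $g$-function, or for $g$-functions with two spatial derivatives.

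The letters $c$ and $C$ denote positive constants independent of the functions and variables involved, and $A\sim B$ means $cB\le A\le CB$. We write $V(x)=1+|x|^2$ and $\rho(x)=(1+|x|)^{-1}$.

\section{Proof of Theorem \ref{T1}}

We let the functions take values in a Banach space $X$. This changes nothing in the arguments and is needed in Section 3.

\subsection{Proof of Theorem \ref{T1} (i), for $1<p<\infty$}
Put
$$
r=e^{-t},\qquad \sigma=\sqrt{1-r^2},\qquad \xi=\frac{x-ry}{\sigma},\qquad \eta=\frac{y-rx}{\sigma}.
$$
Then $T_t(x,y)=\pi^{-n/2}r^n\sigma^{-n}e^{-|\xi|^2}$, $\frac t{1+t}\le\sigma^2\le2t$, and
\begin{equation}\label{id}
|\xi|^2-|\eta|^2=|x|^2-|y|^2,\qquad \xi=\sigma x-r\eta,\qquad \sigma(\xi-\eta)=(1+r)(x-y).
\end{equation}
The derivation $\sigma^2\partial_t$ sends $r,\sigma,\xi,\eta$ to $-(1-r^2)r$, $r^2\sigma$, $r\eta$, $r\xi$, respectively, and it multiplies $T_t(x,y)$ by $-(n+2r\xi\cdot\eta)$. By induction,
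$$
\partial_t^mT_t(x,y)=\sigma^{-2m}\,\Pi_m(r,r\xi,\eta)\,T_t(x,y),
$$
where $\Pi_m$ is a polynomial of degree at most $m$ in $r\xi$ and at most $m$ in $\eta$. The derivations $\sigma\partial_{x_i}$ and $\sigma\partial_{y_i}$ send each coordinate of $\xi$ and $\eta$ to $0$, $1$ or $-r$. Hence Leibniz's rule gives, for $m\in\N$ and $k,l\in\N^n$,
\begin{equation}\label{der}
|\partial_t^m\partial_x^k\partial_y^lT_t(x,y)|\le C\sigma^{-2m-|k|-|l|}(1+r|\xi|)^m(1+|\eta|)^m(1+|\xi|)^{|k|+|l|}\,T_t(x,y).
\end{equation}

Let $1<p<\infty$. The first identity in \eqref{id} shows that
$$
e^{(|x|^2-|y|^2)/p}e^{-|\xi|^2}=e^{-|\xi|^2/p'-|\eta|^2/p}.
$$
This factor absorbs all powers of $|\xi|$ and $|\eta|$. By the third identity, $|\xi|^2+|\eta|^2\ge|x-y|^2/(4t)$. Therefore, for all $x,y\in\R^n$ and $t>0$,
\begin{equation}\label{gauss}
e^{(|x|^2-|y|^2)/p}\,|\partial_t^m\partial_x^k\partial_y^lT_t(x,y)|\le Ce^{-t/2}\,t^{-m-\frac{n+|k|+|l|}2}e^{-c|x-y|^2/t}.
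\end{equation}
Let $M$ be the Euclidean Hardy-Littlewood maximal operator, and set
$$
M_pf(x)=e^{-|x|^2/p}M\big(e^{|\cdot|^2/p}\|f\|_X\big)(x).
$$
From \eqref{gauss} we get
\begin{equation}\label{max}
\|t^{m+a}\partial_t^m\partial_x^kT_tf(x)\|_X\le CM_pf(x),\qquad t>0,\quad a\ge|k|/2 .
\end{equation}
The Fefferman-Stein inequality (\cite{FS}) says that $M$ is bounded on $L^p(dx;L^q(dt/t))$ for $1<p,q<\infty$. Equivalently,
\begin{equation}\label{FS}
\big\|\,\|M_pF_t\|_{L^q(dt/t)}\big\|_p\le C\big\|\,\|F_t\|_{L^q_X(dt/t)}\big\|_p .
\end{equation}

Next we compare derivatives of different orders, as in \cite[Proposition 3.1]{TZ}. Call a smooth $\phi:(0,\infty)\to X$ \emph{admissible} if, for each $j$, $t^N\phi^{(j)}(t)$ is bounded for all large $N$. By \eqref{gauss}, $\phi(t)=\partial_x^kT_tf(x)$ is admissible for every $x$ whenever $f\in L^p_X(\R^n,\gi)$. This holds for $f\in L^1_X(\R^n,\gi)$ as well, by \eqref{gauss} with $p=2$. For $a\ge0$ write
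$$
[\phi]_{\beta,a,q}=\|t^{\beta+a}\partial_t^\beta\phi\|_{L^q_X(dt/t)} .
$$
If $\phi$ is admissible and $0\le\alpha<\beta$, Fubini's theorem and the beta integral show that $\pm\partial^\alpha\phi$ is the Weyl integral of order $\beta-\alpha$ of $\partial^\beta\phi$. That is,
\begin{equation}\label{weyl}
t^{\alpha+a}\partial^\alpha\phi(t)=\frac{\pm1}{\Gamma(\beta-\alpha)}\int_1^\infty\frac{(z-1)^{\beta-\alpha-1}}{z^{\beta+a-1}}\,(tz)^{\beta+a}(\partial^\beta\phi)(tz)\,\frac{dz}z .
\end{equation}
This is a convolution on the multiplicative group $(0,\infty)$. Its kernel is integrable if $\alpha+a>0$, and also bounded if $\beta\ge\alpha+1$. So, for $\alpha+a>0$, Young's inequality yields
\begin{equation}\label{mono}
[\phi]_{\alpha,a,q}\le C[\phi]_{\beta,a,q_0}\quad\text{if}\quad
\begin{cases}\beta\ge\alpha\ \text{ and }\ q_0=q,\quad\text{or}\\ \beta\ge\alpha+1\ \text{ and }\ 1\le q_0\le q.\end{cases}
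\end{equation}

Now let $f\in L^p_X(\R^n,\gi)$ and $F_t=t\partial_tT_tf$. Fix $a\ge|k|/2$ and an integer $m\ge\beta+1$. By the semigroup law and \eqref{max},
$$
t^{m+a}\big\|\partial_s^m\partial_x^kT_sf(x)|_{s=2t}\big\|_X=t^{m-1+a}\big\|\partial_s^{m-1}\partial_x^kT_sF_t(x)|_{s=t}\big\|_X\le CM_pF_t(x).
$$
Together with \eqref{mono} and \eqref{FS}, this gives
\begin{equation}\label{red}
\|g^{q,X}_{\beta,k,T}(f)\|_p\le C\|g^{q_0,X}_{1,0,T}(f)\|_p,\qquad 1<q_0\le q<\infty,
\end{equation}
and the same bound holds with $t^{\beta+a}$ in place of $t^{\beta+|k|/2}$ on the left. It remains to take $X=\mathbb C$ and $q_0=2$, and to apply \eqref{stein}.

\subsection{Proof of Theorem \ref{T1} (i), for $p=1$}
Vitali's lemma provides balls $B_j=B(x_j,\rho(x_j))$ which cover $\R^n$ and such that the balls $\frac15B_j$ are disjoint. On $3B_j$ we have $\rho(x)\sim\rho(x_j)$ and $e^{|x|^2}\sim e^{|x_j|^2}$. Comparing volumes, we see that the balls $3B_j$ have bounded overlap. Choose smooth functions $\chi_j$ with $\one_{2B_j}\le\chi_j\le\one_{3B_j}$ and $|\nabla\chi_j|\le C/\rho(x_j)$. If $x\in B_j$, then $\rho(x_j)\ge\rho(x)/2$, and so $1-\chi_j$ vanishes on $B(x,\rho(x)/2)$.

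For $m\in\N$ and $k\in\N^n$ we introduce the local and global operators
\begin{align*}
L_{m,k}f(x)&=\sup_j\one_{B_j}(x)\,g^{q,X}_{m,k,T}(\chi_jf)(x),\\
K_{m,k}f(x)&=\int_{|x-y|\ge\rho(x)/2}\int_0^\infty t^{m+\frac{|k|}2-1}|\partial_t^m\partial_x^kT_t(x,y)|\,dt\,\|f(y)\|_X\,dy .
\end{align*}
For $h\ge0$ we define the potential
$$
Uh=\int_0^\infty N_th\,dt,\qquad N_th(x)=\Big(\frac2{3\pi}\Big)^{n/2}\frac{r^n}{\sigma^n}\int_{\R^n}e^{-\frac23|\eta|^2}h(y)\,dy .
$$
We shall prove three properties.
\begin{enumerate}
\item[(a)] If $0\le h\in L^1(\R^n,dx)$ and $\lambda>0$, then
$$
\int_{\{V\,Uh>\lambda e^{|x|^2}\}}e^{|x|^2}dx\le\frac4\lambda\int_{\R^n}h\,dx .
$$
\item[(b)] $K_{2,0}$ has weak type $(1,1)$, and so has $K_{0,k}$ for $|k|\le2$.
\item[(c)] If $m\ge1$ and $g^{q,X}_{m,k,T}:L^2_X(\R^n,\gi)\to L^2(\R^n,\gi)$ is bounded, then $L_{m,k}$ has weak type $(1,1)$.
\end{enumerate}

They imply the assertion. Indeed, for $x\in B_j$ write $f=\chi_jf+(1-\chi_j)f$. To the second piece apply the case $[\phi]_{1,0,q}\le C[\phi]_{2,0,1}$ of \eqref{mono}. For $0<\beta\le1$ we obtain
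$$
g^q_{\beta,0,T}(f)\le Cg^q_{1,0,T}(f)\le C(L_{1,0}f+K_{2,0}f),
$$
and the hypothesis of (c) was verified in Section 2.1.

\medskip
\noindent\emph{Proof of} (a). By homogeneity we take $\lambda=1$. We may also assume that $h\in C_c^\infty(\R^n)$. The general case then follows by approximating $h$ in $L^1$ and almost everywhere, and using Fatou's lemma twice.

We have $N_th(x)=r^n\int h(rx+\sigma\eta)\,d\nu(\eta)$, where $\nu$ is the centred Gaussian probability measure with covariance $\frac34I$. Hence $u=Uh\ge0$ is smooth, and it is bounded together with all its derivatives. Differentiating in $t$ and integrating by parts in $\eta$ gives $\partial_tN_th=\frac34\Delta N_th-x\cdot\nabla N_th-nN_th$. Integration over $t$ leads to
\begin{equation}\label{pde}
-\operatorname{div}\big(\tfrac34\nabla u-xu\big)=h .
\end{equation}
Put
$$
w=\frac{e^{|x|^2/2}}{\sqrt V},\qquad \psi=\min\Big\{1,\frac u{w^2}\Big\},\qquad v=w\psi,\qquad \theta=\frac{|x|^2}V\in[0,1).
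$$
Then $\nabla w=\theta xw$. The functions $\psi$ and $v$ are Lipschitz, and they and their gradients have Gaussian decay. This justifies the integrations by parts below. Almost everywhere,
$$
\big(\tfrac34\nabla u-xu\big)\cdot\nabla\psi=\big(\tfrac34\nabla v+\tfrac34\theta xv-xv\big)\cdot(\nabla v-\theta xv).
$$
On the open set $\{\psi<1\}$ this holds because $u=wv$ and $\psi=v/w$. On $\{\psi=1\}$ both sides vanish a.e., because $\nabla v-\theta xv=w\nabla\psi=0$ a.e. there. We multiply \eqref{pde} by $\psi$, integrate, and use $-\int v\,x\cdot\nabla v\,dx=\frac n2\int v^2dx$. The result is
$$
\int h\psi\,dx=\frac34\int|\nabla v|^2dx+\int\Big(\frac n2+\theta\big(1-\tfrac34\theta\big)|x|^2\Big)v^2dx\ \ge\ \frac14\int Vv^2dx,
$$
since $1-\frac34\theta\ge\frac14$ and $\theta|x|^2\ge|x|^2-1$. The left side is at most $\int h\,dx$. On $\{Vu>e^{|x|^2}\}$ we have $\psi=1$, and thus $Vv^2=e^{|x|^2}$. This proves (a).

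\medskip
\noindent\emph{Proof of} (b). Let $|x-y|\ge\rho(x)/2$, and write $V=V(x)$ and $\tau=\sigma\sqrt V$. By \eqref{id}, $|\xi|\le\tau+|\eta|$ and $|x-y|\le\sigma(\tau+2|\eta|)$. Hence
$$
1\le2(1+|x|)|x-y|\le3\tau(\tau+2|\eta|).
$$
If $\tau\le1$ this gives $1\le6\tau(1+|\eta|)$, an inequality that is trivial if $\tau>1$. Consequently
\begin{equation}\label{far}
1+|\xi|\le\tau+(1+|\eta|)\le7\sigma\sqrt V\,(1+|\eta|)^2 .
\end{equation}
For $|k|\le2$, \eqref{far} and $\sigma^2\le2t$ imply
$$
t^{\frac{|k|}2-1}\sigma^{-|k|}(1+|\xi|)^{|k|}\le C\sigma^{-2}(1+|\xi|)^2\le CV(1+|\eta|)^4 .
$$
We have $t\le2\sigma^2$ for $t\le1$, while $\sigma^2\ge\frac12$ and $tr^2\le1$ for $t\ge1$. So \eqref{far} also implies
$$
t\sigma^{-4}(1+r|\xi|)^2\le C\big(t+\sigma^{-2}(1+|\xi|)^2\big)\le C(t+V)(1+|\eta|)^4 .
$$
We insert these bounds in \eqref{der}. Since $e^{-|\xi|^2}=e^{|y|^2-|x|^2}e^{-|\eta|^2}$ and $(1+|\eta|)^6e^{-|\eta|^2}\le Ce^{-\frac23|\eta|^2}$, in all the cases listed in (b) we get
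$$
t^{m+\frac{|k|}2-1}|\partial_t^m\partial_x^kT_t(x,y)|\le Ce^{|y|^2-|x|^2}\big(V+t\one_{\{t>V\}}\big)\frac{r^n}{\sigma^n}e^{-\frac23|\eta|^2}.
$$
Moreover $\int_V^\infty tr^n\sigma^{-n}dt\le Ce^{-|x|^2/2}$. With $h=e^{|\cdot|^2}\|f\|_X$, it follows that
$$
K_{m,k}f(x)\le Ce^{-|x|^2}V(x)\,Uh(x)+Ce^{-3|x|^2/2}\|f\|_1 .
$$
Property (a) handles the first term, and $e^{-3|x|^2/2}\in L^1(\R^n,\gi)$. This proves (b).

\medskip
\noindent\emph{Proof of} (c). Let $\mathbb B=L^q_X(dt/t)$. The density of $\gi$ is comparable to a constant on $3B_j$. Therefore the operators
$$
f\longmapsto\big(\one_{B_j}(x)\,t^{m+|k|/2}\partial_t^m\partial_x^kT_t(\chi_jf)(x)\big)_{t>0}
$$
are bounded from $L^2_X(\R^n,dx)$ to $L^2_{\mathbb B}(\R^n,dx)$, uniformly in $j$. Their kernels $\mathcal K_j(x,y)$ vanish off $B_j\times3B_j$. On that set $e^{|x|^2-|y|^2}\sim1$ and $|\nabla\chi_j(y)|\le C/|x-y|$. Taking $L^q(dt/t)$ norms in \eqref{gauss}, we find
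$$
\|\mathcal K_j(x,y)\|_{X\to\mathbb B}\le C|x-y|^{-n},\qquad \|\nabla_y\mathcal K_j(x,y)\|_{X\to\mathbb B}\le C|x-y|^{-n-1},\qquad x\ne y .
$$
By the vector valued Calder\'on-Zygmund theorem (\cite{RRT}), these three bounds imply weak type $(1,1)$ for Lebesgue measure, with a constant independent of $j$. We apply this to $f\one_{3B_j}$ and restore the density:
$$
\gi\big(\{x\in B_j:\ g^{q,X}_{m,k,T}(\chi_jf)(x)>\lambda\}\big)\le\frac C\lambda\int_{3B_j}\|f\|_X\,d\gi .
$$
Summation over $j$ gives (c).

\subsection{Proof of Theorem \ref{T1} (ii), for $1<p<\infty$}
For an admissible $\phi$ define
\begin{equation}\label{sharp}
\phi^\sharp(t)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-z}}{\sqrt z}\,\phi\Big(\frac{t^2}{4z}\Big)dz=\int_0^\infty\omega\Big(\frac t{\sqrt s}\Big)\phi(s)\frac{ds}s,\qquad \omega(z)=\frac{ze^{-z^2/4}}{2\sqrt\pi}.
\end{equation}
If $\phi(t)=\partial_x^kT_tf(x)$, then $\phi^\sharp(t)=\partial_x^kP_tf(x)$. The first integral shows that $t\partial_t\phi^\sharp=2(t\partial_t\phi)^\sharp$. It follows that $\phi^\sharp$ is admissible and that, for $m\ge1$, $t^m\partial_t^m\phi^\sharp$ is a linear combination of the functions $(t^j\partial_t^j\phi)^\sharp$, $1\le j\le m$. Minkowski's inequality and the substitution $s=t^2/(4z)$ give
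$$
[\phi^\sharp]_{m,|k|,q}\le C\sum_{j=1}^m[\phi]_{j,|k|/2,q}\int_0^\infty e^{-z}z^{\frac{|k|-1}2}dz .
$$
In view of \eqref{mono}, for every integer $m\ge\beta$ we have the pointwise bounds
\begin{equation}\label{sub1}
g^{q,X}_{\beta,k,P}(f)\le Cg^{q,X}_{m,k,P}(f)\le Cg^{q,X}_{m,k,T}(f).
\end{equation}
The $L^p$ bound now follows from part (i).

\subsection{Proof of Theorem \ref{T1} (ii), for $p=1$}
Fix an integer $m\ge\beta$. By scaling, the $L^q(dt/t)$ norm of $t^{m+|k|}\partial_t^m[\omega(t/\sqrt s)]$ equals $Cs^{|k|/2}$. So the second integral in \eqref{sharp} gives
\begin{equation}\label{sub2}
[\phi^\sharp]_{m,|k|,q}\le C[\phi]_{0,|k|/2,1}.
\end{equation}
For $x\in B_j$ we apply \eqref{sub1} to $\chi_jf$ and \eqref{sub2} to $(1-\chi_j)f$. This yields
\begin{equation}\label{split}
g^{q,X}_{\beta,k,P}(f)\le Cg^{q,X}_{m,k,P}(f)\le C(L_{m,k}f+K_{0,k}f).
\end{equation}
By (b), (c) and Section 2.1, $g^q_{\beta,k,P}$ has weak type $(1,1)$ when $|k|\le2$.

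Now let $|k|\ge3$, and take $f(y)=e^{-2|y|^2}$, which belongs to $L^1(\R^n,\gi)$. By \eqref{mehler},
$$
T_sf(x)=\delta^{n/2}e^{-(1+\delta)|x|^2},\qquad \delta=(2e^{2s}-1)^{-1}\in(0,1).
$$
Let $\Lambda=\{x:\ x_i\ge|x|/(2\sqrt n),\ i=1,\dots,n\}$. Hermite polynomials have positive leading coefficients. Hence, for $x\in\Lambda$ with $|x|$ large, and for all $s>0$,
$$
(-1)^{|k|}\partial_x^kT_sf(x)=(1+\delta)^{|k|/2}H_k\big(\sqrt{1+\delta}\,x\big)\,T_sf(x)\ge c|x|^{|k|}\,T_sf(x)>0 .
$$
If $\log|x|\le s\le1+\log|x|$, then $\delta\sim|x|^{-2}$ and $T_sf(x)\sim|x|^{-n}e^{-|x|^2}$. Keeping only these values of $s$ in the second integral of \eqref{sharp}, we get
$$
|\partial_x^kP_tf(x)|\ge c\,(\log|x|)^{-3/2}|x|^{|k|-n}e^{-|x|^2},\qquad 1\le t\le2 .
$$
By \eqref{mono} with $\alpha=0$ and $a=|k|$, the same lower bound holds for $g^q_{\beta,k,P}(f)(x)$, for any $\beta>0$. The set $\{x\in\Lambda:\ R\le|x|\le R+1/R\}$ has $\gi$-measure comparable to $R^{n-2}e^{R^2}$. Thus, for all large $R$,
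$$
\|g^q_{\beta,k,P}(f)\|_{L^{1,\infty}(\R^n,\gi)}\ge cR^{|k|-2}(\log R)^{-3/2}.
$$
Letting $R\to\infty$, we see that $g^q_{\beta,k,P}(f)\notin L^{1,\infty}(\R^n,\gi)$. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorems \ref{T2} and \ref{T3} and Corollary \ref{C4}}

We shall use the following consequence of \eqref{weyl} and Section 2.3.
\begin{enumerate}
\item[(d)] Let $m=\lfloor\beta\rfloor+1$. Both $t^\beta\partial_t^\beta\phi(t)$ and $t^\beta\partial_t^\beta\phi^\sharp(t)$ are sums of integrals of $s^j\phi^{(j)}(s)$, $1\le j\le m$, against finite signed measures. These measures do not depend on $\phi$, and their total variations do not depend on $t$.
\end{enumerate}
Only the definition of $\partial_t^\beta$ and differentiation under the integral sign in \eqref{sharp} are involved here. So (d) also holds for every smooth $\phi$ such that all the functions $s^j\phi^{(j)}$ are bounded. Combining (d) with \eqref{max}, we obtain
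\begin{equation}\label{max2}
\sup_{t>0}\|t^\beta\partial_t^\beta S_tf\|_X\le CM_pf,\qquad S\in\{T,P\},\quad 1<p<\infty .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Assume (i). By Theorem A and \eqref{red}, (ii) holds for all $\beta>0$ and $1<p<\infty$. Then \eqref{sub1} gives (iii), and \eqref{split}, (b) and (c) give (iv).

For the converse implications we dilate at the origin. Dilations are applied to local parts in \cite{HTV} and \cite{ABFR}; here they act on the full operator. Let $f:\R^n\to X$ be continuous with compact support. Let $f_\varepsilon=f(\cdot/\varepsilon)$, with $\varepsilon$ so small that $f_\varepsilon$ is supported in the unit ball. Fix $x$. By \eqref{mehler},
$$
\phi_\varepsilon(t):=T_{\varepsilon^2t}f_\varepsilon(\varepsilon x)=W_{(e^{2\varepsilon^2t}-1)/(2\varepsilon^2)}f(e^{\varepsilon^2t}x).
$$
Since $W_tf(x)$ is smooth in $(t,x)$, we have $\phi_\varepsilon^{(j)}(t)\to\partial_t^jW_tf(x)$ as $\varepsilon\to0$, for all $j$ and all $t>0$. By \eqref{max}, $\|t^j\phi_\varepsilon^{(j)}(t)\|_X\le CM_2f_\varepsilon(\varepsilon x)\le C\sup\|f\|_X$. Dominated convergence in (d), followed by Fatou's lemma in $t$, gives
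$$
g^{q,X}_{\beta,0,W}(f)(x)\le\liminf_{\varepsilon\to0}g^{q,X}_{\beta,0,T}(f_\varepsilon)(\varepsilon x),\qquad
g^{q,X}_{\beta,0,\mathcal P}(f)(x)\le\liminf_{\varepsilon\to0}g^{q,X}_{\beta,0,P}(f_\varepsilon)(\varepsilon x).
$$
Now $dx\le d\gi$, and $\|f_\varepsilon\|_p^p\le C\varepsilon^n\int\|f\|_X^p\,dx$ for $1\le p<\infty$. By Fatou's lemma in $x$, each of (ii), (iii) and (iv) therefore implies the corresponding inequality for $f$, with Lebesgue measure in place of $\gi$ and with $W,\mathcal P$ in place of $T,P$.

That inequality extends to all of $L^p_X(\R^n,dx)$, with $p=1$ in case (iv), by density and Fatou's lemma. Indeed, for fixed $t$ and $x$, the vectors $\partial_t^\beta W_tf(x)$ and $\partial_t^\beta\mathcal P_tf(x)$ depend continuously on $f\in L^p_X(\R^n,dx)$. Theorem B now gives (i). \qed

\subsection{Proof of Theorem \ref{T3}}
We follow the duality scheme of \cite{Xu1} and \cite{MTX}, as do \cite{ABFR} and \cite{Xu3}. Its main step is the bound for the function $H$ below, which here is immediate from \eqref{max} and \eqref{FS}.

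Assume (i), and let $S\in\{T,P\}$ and $f\in L^p_X(\R^n,\gi)$. For $h\in\operatorname{span}\{\widetilde H_\ell\}\otimes X^*$ we have
$$
\int_0^\infty\int_{\R^n}\langle t^\beta\partial_t^\beta S_tf,\,t^\beta\partial_t^\beta S_th\rangle\,d\gi\,\frac{dt}t=\frac{\Gamma(2\beta)}{4^\beta}\int_{\R^n}\langle f,h\rangle\,d\gi .
$$
To see this, we may assume by linearity that $S_th=e^{-\lambda t}h$ with $\lambda>0$. By the symmetry of $S_t$, the inner integral is then $(\lambda t)^{2\beta}e^{-2\lambda t}\int\langle f,h\rangle\,d\gi$; the interchange of $\partial_t^\beta$ and the integral is justified by \eqref{max2}. H\"older's inequality now gives
$$
\Big|\int_{\R^n}\langle f,h\rangle\,d\gi\Big|\le C\|g^{q,X}_{\beta,0,S}(f)\|_p\,\big\|\,\|t^\beta\partial_t^\beta S_th\|_{L^{q'}_{X^*}(dt/t)}\big\|_{p'} .
$$
The last factor is at most $C\|h\|_{p'}$. This follows from Theorem \ref{T2} for $X^*$ if $q>1$, and from \eqref{max2} if $q=1$. Such functions $h$ are dense in $L^{p'}_{X^*}(\R^n,\gi)$, because polynomials are dense in $L^{p'}(e^{-(p'-1)|x|^2}dx)$. Hence (ii) and (iii) hold.

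Conversely, assume (ii) or (iii). Every norm is $1$-uniformly smooth, so let $q>1$. By \eqref{sub1} and \eqref{red},
\begin{equation}\label{low}
\|f\|_p\le C\|g^{q,X}_{1,0,T}(f)\|_p,\qquad f\in L^p_X(\R^n,\gi).
\end{equation}
Write $G_s=s\partial_sT_s$, and let $I\subset(0,\infty)$ be a compact interval. Let $h_s(x)$ be a finite sum of terms $\one_J(s)\one_E(x)b$, with $J\subset I$, $\gi(E)<\infty$ and $b\in X$. Put $H=\int_IG_sh_s\,\frac{ds}s\in L^p_X(\R^n,\gi)$. Since $G_tG_s=ts\,\partial_z^2T_z|_{z=s+t}$, estimate \eqref{max} gives
$$
\|G_tH(x)\|_X\le C\int_I\frac{st}{(s+t)^2}\,M_ph_s(x)\,\frac{ds}s .
$$
By \eqref{low}, Young's inequality and \eqref{FS}, we get $\|H\|_p\le C\|\,\|h_s\|_{L^q_X(ds/s)}\|_p$. Therefore, for $F\in L^{p'}_{X^*}(\R^n,\gi)$,
$$
\Big|\int_I\int_{\R^n}\langle h_s,G_sF\rangle\,d\gi\,\frac{ds}s\Big|=\Big|\int_{\R^n}\langle H,F\rangle\,d\gi\Big|\le C\big\|\,\|h_s\|_{L^q_X(ds/s)}\big\|_p\,\|F\|_{p'} .
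$$
By \eqref{max2}, $(G_sF)_{s\in I}$ belongs to $L^{p'}(\gi;L^{q'}_{X^*}(I,ds/s))$. The functions $h$ are norming for this space (\cite[Proposition 1.3.1]{HNVW}). Taking the supremum over $h$ and letting $I$ increase to $(0,\infty)$, we obtain $\|g^{q',X^*}_{1,0,T}(F)\|_{p'}\le C\|F\|_{p'}$. By Theorem \ref{T2}, $X^*$ has an equivalent $q'$-uniformly convex norm, and (i) follows. \qed

\subsection{Proof of Corollary \ref{C4}}
By Theorems \ref{T2} and \ref{T3} with $q=2$, the two-sided estimate holds exactly when $X$ has both a $2$-uniformly convex and a $2$-uniformly smooth renorming. A Hilbert norm has both properties. Conversely, these renormings give $X$ cotype $2$ and type $2$ (\cite[\S1.e]{LT}), and Kwapie\'n's theorem (\cite{Kw}) shows that $X$ is isomorphic to a Hilbert space. \qed

\end{document}
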